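\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\sle}{\lessdot_\sigma}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Gross spaces over countable fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Gross space is an infinite-dimensional vector space $E$ with a symmetric bilinear form such that $\dim U^\perp<\dim E$ for every infinite-dimensional subspace $U$. Such spaces exist over every uncountable field, and they are known to exist over every countably infinite field if $2^{\aleph_0}\le\aleph_2$.

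We prove that it is consistent with ZFC and $2^{\aleph_0}=\aleph_3$ that there is no Gross space of any dimension over any finite or countable field. This answers a question of Shelah and Spinas. No large cardinals are used.

A final example shows that a subspace with a large orthogonal complement cannot always be chosen nondegenerate.
\end{abstract}

\maketitle

\section{Introduction}

This paper settles the Gross space problem. An infinite-dimensional space $E$ with a symmetric bilinear form is a \emph{Gross space} if $\dim U^\perp<\dim E$ for all infinite-dimensional subspaces $U\subseteq E$. Gross and Ogg \cite{GO} constructed such spaces over every uncountable field in their search for forms with few isometries. Shelah and Spinas \cite[\S 3]{SS} asked whether there is a model of ZFC with no Gross space of any dimension over any finite or countable field, and called this the main open problem of the subject. We construct such a model. For background we refer to \cite{G} on quadratic spaces and to \cite{K} on forcing.

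The earlier results are as follows. Under the continuum hypothesis there is a Gross space over every finite or countable field \cite{BG}. Baumgartner and Spinas \cite{BS, S} showed that dimension $\aleph_1$ can be excluded, and Brendle \cite{B1} related this dimension to the combinatorics of prediction. It is proved in \cite{SS} that $\mathfrak b=\aleph_1$ yields a Gross space over every infinite field, and that consistently there is none over any finite field. The preprint of \cite{SS} also reports that Shelah believed he had a model for the full problem, not then written down. We know of no account of it. Later Brendle \cite{B2} proved that $2^{\aleph_0}=\aleph_2$ yields a Gross space over every countably infinite field. Our model has $2^{\aleph_0}=\aleph_3$, which is therefore the least possible value.

Section \ref{dual} contains the linear algebra. We use an identity from the paper in which Dan-Cohen, Penkov, and Snyder \cite{DPS} classify Cartan subalgebras of $\mathfrak{gl}_\infty$ up to conjugacy. A dual system is recorded by a sequence of linear functionals, taken up to almost equality, and its orthogonal complement is recovered from the vectors on which this sequence almost vanishes. We then turn the problem into three statements about almost constant sequences, one for each of the dimensions $\aleph_1$, $\aleph_2$, and $\aleph_3$. Related reductions occur in \cite{S, B1, SS, B2}. The difficulty is to make the three statements hold together.

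Sections \ref{approx} and \ref{model} do this. We build a ccc poset of size $\aleph_3$ generically from pieces of size $\aleph_1$. Constructing an iteration by a preparatory forcing is a known method, see for instance \cite{GKSW}. So is amalgamating infinitely many isomorphic conditions to obtain a guessing principle with large continuum \cite{FSS}. The new ingredient is a class of pieces closed under two operations at once. One puts an existing generic set almost inside a newly added set (Proposition \ref{amalgam}), and takes care of dimension $\aleph_2$. The other gives infinitely many out of $\aleph_2$ conditions a common extension (Proposition \ref{copies}), and takes care of dimension $\aleph_3$. The conclusion is Theorem \ref{main}.

\section{Preliminaries}

Throughout, $\F$ is a countable field, possibly finite. A \emph{bilinear space} is an $\F$-vector space $E$ with a bilinear form $\langle\cdot,\cdot\rangle$, which need not be symmetric or nondegenerate. We put $U^\perp:=\{x\in E:\langle x,U\rangle=0\}$. The word \emph{almost} allows finitely many exceptions. We write $\approx$ for almost equality of sequences and $\subseteq^*$ for almost inclusion of sets.

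The posets in this section are families of sets, in which $q$ \emph{extends} $p$ if $q\supseteq p$. A subset of a poset is \emph{centered} if each of its finite subsets has a common extension in the poset. A poset is \emph{$\sigma$-centered} if it is a countable union of centered sets.

Let $P\subseteq P'$. A \emph{reduct} of $p\in P'$ is an $x\in P$ all of whose extensions in $P$ are compatible with $p$. We write $P\lessdot P'$ if every $p\in P'$ has a reduct and incompatible elements of $P$ remain incompatible in $P'$. In this case $P'$ is equivalent to $P*(P'/\dot G)$, where for a generic $G\subseteq P$ the quotient $P'/G$ consists of the $p\in P'$ compatible with all members of $G$. A condition forces $p\in P'/\dot G$ exactly when it is a reduct of $p$. By genericity, a finite set $F\subseteq P'$ has a common extension in $P'/G$ if and only if
\begin{equation}\label{test}
F\cup\{x\}\text{ has a common extension in $P'$ for every }x\in G.
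\end{equation}
We write $P\sle P'$ if $P\lessdot P'$ and $P$ forces that $P'/\dot G$ is $\sigma$-centered.

For $\delta<\omega_2$ the product space $\omega^\delta$ is separable, by the Hewitt--Marczewski--Pondiczery theorem. This underlies the following well-known fact on finite support iterations. Its case $\delta=2$ says that $\sle$ is transitive.

\begin{lemma}\label{iteration}
Let $\delta<\omega_2$, and let $(P_i)_{i\le\delta}$ satisfy $P_i\sle P_{i+1}$ for $i<\delta$ and $P_i=\bigcup_{j<i}P_j$ for limit $i$. Then $P_0\sle P_\delta$.
\end{lemma}

\begin{proof}
A reduct of a reduct is a reduct, so $P_i\lessdot P_j$ for $i\le j$ by induction on $j$. Fix $P_i$-names $\dot C^i_k$, $k<\omega$, for centered sets covering $P_{i+1}/\dot G$. Let $G\subseteq P_0$ be generic. For $g\in\omega^\delta$ put $K_0(g):=G$ and
$$K_{i+1}(g):=K_i(g)\cup\{p\in P_{i+1}:\text{some $x\in K_i(g)$ forces }p\in\dot C^i_{g(i)}\},$$
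and take unions at limits. By induction $K_i(g)$ is centered in $P_i$. As it contains $G$, it is a centered subset of $P_i/G$ by \eqref{test}.

We claim that each $p\in P_i/G$ lies in $K_i(g)$ for all $g$ extending a suitable finite partial function from $i$ to $\omega$. Only the step from $i$ to $i+1$ needs an argument. Take a generic filter on $P_{i+1}$ containing $G$ and $p$. Some $x\in P_i$ in this filter forces $p\in\dot C^i_k$ for some $k$. Apply the induction hypothesis to $x\in P_i/G$, and require also $g(i)=k$. It follows that the sets $K_\delta(g)$ cover $P_\delta/G$ as $g$ runs over a countable dense subset of $\omega^\delta$.
\end{proof}

\begin{defn}
Let $P\lessdot P'$. A $P'$-name $\dot Y$ for a subset of $\omega$ is \emph{thick over $P$} if there are $P$-names $\dot R_k$, $k<\omega$, for which $P$ forces the following. The sets $\dot R_k$ have union $P'/\dot G$, and for all $k,m$ each nonempty finite subset of $\dot R_k$ has a common extension $p\in P'/\dot G$ such that $p\Vdash_{P'}[k,m)\subseteq\dot Y$.
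\end{defn}

\begin{lemma}\label{thick}
Let $P$ be ccc, let $P\sle P'$, and let $\dot f$ be a $P'$-name for a function $\omega_1\to\omega$. There is a $P$-name $\dot w$ for an injection $\omega+1\to\omega_1$ such that
$$\dot Y:=\{n<\omega:\dot f(\dot w(n))=\dot f(\dot w(\omega))\}$$
is thick over $P$.
\end{lemma}

\begin{proof}
Work in the extension by a generic $G\subseteq P$, and write $P'/G=\bigcup_jC_j$ with $C_j$ centered. For $\beta<\omega_1$ put $t_\beta(j):=l$ if a member of $C_j$ forces $\dot f(\beta)=l$, and $t_\beta(j):=-1$ if no member decides $\dot f(\beta)$. There are only countably many finite sequences of integers, so we can choose $w(\omega)$ such that each finite initial segment of $t_{w(\omega)}$ is shared by $t_\beta$ for uncountably many $\beta$. Choose distinct $w(n)\ne w(\omega)$ with $t_{w(n)}(j)=t_{w(\omega)}(j)$ for all $j<n$.

If $t_{w(\omega)}(j)\ge0$, let $R_{j+1}$ consist of the conditions having an extension in $C_j$. Let all other $R_k$ be empty. These sets cover $P'/G$, since the conditions deciding $\dot f(w(\omega))$ are dense in it. Suppose that $l:=t_{w(\omega)}(j)\ge 0$. For each $n$ with $j<n\le\omega$, some member of $C_j$ forces $\dot f(w(n))=l$. Finitely many of these, finitely many members of $R_{j+1}$, and a member of $G$ deciding the relevant values of $\dot w$ have a common extension in $P'/G$. This proves thickness.
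\end{proof}

\section{Dual systems and orthogonal complements}\label{dual}

For a sequence $(w_n)$ in a bilinear space $E$, put
$$E_0(w_n):=\{x\in E:(\langle x,w_n\rangle)_n\approx0\}.$$
A \emph{dual system} is a pair of sequences $(v_n)$, $(v^n)$ with $\langle v_m,v^n\rangle=\delta_{mn}$. Let $S$ and $T$ be their respective spans. The complement datum of \cite[\S 5]{DPS} records the functionals $\lambda_n:=\langle\cdot,v^n\rangle$, and it determines $T^\perp$ for the following reason. If $(\lambda_n(x))\approx0$, then $x-\sum_n\lambda_n(x)v_n$ is a well-defined vector in $T^\perp$. Hence
\begin{equation}\label{split}
E_0(v^n)=S\oplus T^\perp.
\end{equation}
This argument works in any dimension, and it gives our criterion.

\begin{prop}\label{criterion}
Let $E$ be a bilinear space of infinite dimension $\kappa$. Suppose that $\kappa=\aleph_0$, or that $\dim E_0(w_n)=\kappa$ for some linearly independent sequence $(w_n)$. Then $\dim U^\perp=\kappa$ for some infinite-dimensional subspace $U$.
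\end{prop}

\begin{proof}
Let $J:=\{u:\langle E,u\rangle=0\}$. If $J$ is infinite dimensional, take $U=J$. Otherwise we build a dual system from the independent sequence $(w_n)$, which is arbitrary if $\kappa=\aleph_0$. At step $n$ choose $v^n\in\Span\{w_m:m\ge n\}$ outside $J+\Span\{v^i:i<n\}$, with $\langle v_i,v^n\rangle=0$ for $i<n$. Then $\lambda_0,\dots,\lambda_n$ are linearly independent, so there is $v_n$ with $\lambda_i(v_n)=\delta_{in}$ for $i\le n$.

If $\kappa=\aleph_0$, let $U$ be the span of the $v^{2n}$. Its orthogonal complement contains all $v_{2n+1}$. If $\kappa$ is uncountable, then $E_0(w_n)\subseteq E_0(v^n)$ and \eqref{split} show that $U=T$ works.
\end{proof}

Consider the following statements. The first is $\mathfrak p>\aleph_1$, the second is a polarized partition relation, and the third is a form of the stick principle at $\omega_2$.
\begin{enumerate}
\item[(P1)] If all finite intersections of the sets $B_\gamma\subseteq\omega$, $\gamma<\omega_1$, are infinite, then there is an infinite $A$ with $A\subseteq^*B_\gamma$ for all $\gamma$.
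\item[(P2)] For any functions $f_\alpha:\omega_1\to\omega$, $\alpha<\omega_2$, there is an infinite $A\subseteq\omega_1$ such that $f_\alpha$ is almost constant on $A$ for $\aleph_2$ many $\alpha$.
\item[(P3)] There is a family of $\aleph_2$ infinite subsets of $\omega_2$ such that every function $\omega_2\to\omega$ is constant on one of them.
\end{enumerate}

\begin{thm}\label{reduction}
Assume {\rm(P1)}, {\rm(P2)}, {\rm(P3)}, and $2^{\aleph_0}\le\aleph_3$. Then every infinite-dimensional bilinear space $E$ over a countable field has an infinite-dimensional subspace $U$ with $\dim U^\perp=\dim E$.
\end{thm}

\begin{proof}
Let $(e_\alpha)_{\alpha<\kappa}$ be a basis, where $\kappa=\dim E$, and let $W_m:=\Span\{e_n:m\le n<\omega\}$. The space $E/W_0^\perp$ embeds in $\F^\omega$, so $U=W_0$ works if $\kappa>\aleph_3$ (cf.\ \cite[\S 3]{SS}). In the other uncountable dimensions we check the hypothesis of Proposition \ref{criterion}.

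Let $\kappa=\aleph_1$. The subspaces $W_m$ and $W_0\cap\ker\langle e_\alpha,\cdot\rangle$ have finite codimension in $W_0$, which is a countable set. By (P1) some infinite $A\subseteq W_0$ is almost contained in each of them. A finite-dimensional subspace meets $W_m$ trivially for large $m$, so $A$ contains an independent sequence $(w_n)$. Then $E_0(w_n)=E$.

Let $\kappa=\aleph_2$ or $\aleph_3$, and put $f_\alpha(\beta):=\langle e_\alpha,e_\beta\rangle\in\F$. There are distinct ordinals $\beta_n$ such that $(f_\alpha(\beta_n))_n$ is almost constant for $\kappa$ many $\alpha$. For $\kappa=\aleph_2$ this is (P2), and for $\kappa=\aleph_3$ it follows from (P3) and the regularity of $\aleph_3$. All these $e_\alpha$ lie in $E_0(w_n)$, where $w_n:=e_{\beta_{2n}}-e_{\beta_{2n+1}}$.
\end{proof}

\section{Approximations}\label{approx}

In this section we assume GCH. We define the pieces from which our poset is assembled, and then give four ways of extending them.

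\subsection{Symbols and stems}

For each $\eta<\omega_3$ fix a set of $\aleph_2$ \emph{symbols of level $\eta$}, these sets being pairwise disjoint. Among them single out distinct \emph{basic} symbols $\bullet_\eta$, $n^+_\eta$, and $n^-_\eta$ for $n<\omega$. Conditions will be sets of symbols, and a generic filter $G$ will define the sets
$$A_\eta:=\{n:n^+_\eta\in\textstyle\bigcup G\}.$$
The symbol $n^-_\eta$ will assert that $n\notin A_\eta$, and $\bullet_\eta$ that level $\eta$ is in use.

For a set $p$ of symbols, let $\lev p$ be the set of their levels, and let $p|\xi$ consist of the members of $p$ of level less than $\xi$. The \emph{stem} of $p$ is the function $s_p$ on $\lev p$ given by $s_p(\eta):=\{n:n^+_\eta\in p\}$. Two stems \emph{agree} if they coincide on their common domain. For a family $P$ put $P|\xi:=\{p\in P:p=p|\xi\}$.

\begin{defn}
An \emph{approximation} is a pair $\ba=(\Sigma,P)$. Here $\Sigma$ is a set of at most $\aleph_1$ symbols containing all basic symbols of the levels in $\lev\Sigma$, and $P=P_\ba$ is a nonempty family of countable subsets of $\Sigma$ such that:
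\begin{enumerate}
\item[(A1)] if $p\in P$ and $\eta\in\lev p$, then $\bullet_\eta\in p$, the set $s_p(\eta)$ is finite, and $p\cup\{n^-_\eta\}\in P$ if and only if $n\notin s_p(\eta)$;
\item[(A2)] if $p\in P$ and $\xi\le\omega_3$, then $p|\xi\in P$, and $p\cup y\in P$ whenever $p|\xi\subseteq y\in P|\xi$;
\item[(A3)] if the stems of $p,q\in P$ agree, then $p\cup q\in P$;
\item[(A4)] there is a countable set $H$ of functions on $\lev\Sigma$ such that the stem of each $p\in P$ is a restriction of a member of $H$.
\end{enumerate}
An approximation $(\Sigma',P')$ \emph{extends} $(\Sigma,P)$ if $\Sigma\subseteq\Sigma'$, $P\subseteq P'$, $p\cap\Sigma\in P$ for all $p\in P'$, and $P|\xi\sle P'|\xi$ for all $\xi\le\omega_3$.
\end{defn}

The poset $P$ has size at most $\aleph_1$, and it is $\sigma$-centered by (A3) and (A4). Extension is transitive by Lemma \ref{iteration}. Its first three requirements already imply that members of $P|\xi$ compatible in $P'$ are compatible in $P|\xi$. We do not require $p\cap\Sigma$ to be a reduct of $p$. However, by (A1) and the assumption on basic symbols,
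\begin{equation}\label{stem}
s_{p\cap\Sigma}\text{ is the restriction of $s_p$ to }\lev p\cap\lev\Sigma\qquad(p\in P').
\end{equation}

The pair $\ba|\xi:=(\Sigma|\xi,P|\xi)$ is an approximation, and if $\bb$ extends $\ba$, then $\bb|\xi$ extends $\ba|\xi$. Moreover $\ba$ extends $\ba|\xi$. Indeed, let $\zeta\ge\xi$. By (A2), $p|\xi$ is a reduct of $p\in P|\zeta$, and $(P|\zeta)/G=\{p\in P|\zeta:p|\xi\in G\}$ for generic $G\subseteq P|\xi$. The members of this quotient whose stems are restrictions of a fixed $h\in H$ are closed under finite unions.

\subsection{Chains and new levels}

A \emph{chain} is a sequence of approximations $\ba_i=(\Sigma_i,P_i)$, each extending the earlier ones, such that at limit $i$ both $\Sigma_i$ and $P_i$ are the unions of their predecessors.

\begin{lemma}\label{chain}
The union $(\Sigma,P)$ of a chain of limit length $\delta<\omega_2$ is an approximation extending all its terms.
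\end{lemma}

\begin{proof}
Axioms (A1)--(A3) pass to the union, and Lemma \ref{iteration} gives $P_i|\xi\sle P|\xi$. It remains to prove (A4). For $\eta\in\lev\Sigma$ let $i(\eta)$ be the least $i$ with $\eta\in\lev\Sigma_i$. For $p\in P_j$ the set $\{i(\eta):\eta\in\lev p\}$ is finite. This follows by induction on $j$, since by \eqref{stem} replacing $p\in P_{j+1}$ with $p\cap\Sigma_j$ removes at most the element $j+1$.

Let $\{h^i_k:k<\omega\}$ witness (A4) for $\ba_i$, and for $g\in\omega^\delta$ put $h_g(\eta):=h^{i(\eta)}_{g(i(\eta))}(\eta)$. Applying (A4) to $p\cap\Sigma_i$ for the finitely many relevant $i$, we see that $s_p\subseteq h_g$ for all $g$ in a nonempty open set. So it suffices to let $g$ run over a countable dense set.
\end{proof}

The next lemma adds a step of Mathias--Prikry forcing.

\begin{lemma}\label{level}
Let $\eta<\omega_3$ and $\ba=\ba|\eta$. Let $\dot B_\gamma$, $\gamma<\omega_1$, be $P_\ba$-names for subsets of $\omega$ whose finite intersections are forced to be infinite. There is an approximation $\bb$ with $\bb|\eta=\ba$ such that $P_\bb$ forces that $\dot A_\eta$ is infinite and $\dot A_\eta\subseteq^*\dot B_\gamma$ for all $\gamma$.
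\end{lemma}

\begin{proof}
Adjoin the basic symbols of level $\eta$, and further symbols $\tau_{\gamma,k}$ of level $\eta$ for $\gamma<\omega_1$ and $k<\omega$. Let $P_\bb$ consist of $P_\ba$ and the sets $p\cup c$ of the following kind: $p\in P_\ba$; $c$ is a finite set of new symbols containing $\bullet_\eta$ and no pair $n^+_\eta,n^-_\eta$; and $p\Vdash s_c(\eta)\setminus k\subseteq\dot B_\gamma$ whenever $\tau_{\gamma,k}\in c$. The axioms follow from those for $\ba$, because the last requirement persists when $p$ grows and $s_c(\eta)$ has only countably many possible values.

To such a condition we may add $\tau_{\gamma,k}$ for any large $k$. We may also extend $p$ to force some large $n$ into all $\dot B_\gamma$ mentioned in $c$, and then add $n^+_\eta$. The assertion follows by genericity.
\end{proof}

\subsection{Amalgamation}

Axiom (A1) allows a condition to keep numbers out of $A_\eta$ without any change at lower levels. We use this to put $A_\eta$ almost inside a thick set.

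\begin{prop}\label{amalgam}
Let $\ba=(\Sigma,P)$ and $\bb=(\Sigma',P')$ be approximations, and let $\eta<\omega_3$. Assume that $\bb=\bb|\eta$ and that $\bb$ extends $\ba|\eta$.
\begin{enumerate}
\item There is an approximation $\bc$ extending $\ba$ with $\bc|\eta=\bb$.
\item Let $\dot Y$ be a $P'$-name which is thick over $P|\eta$, and let $x_0\in P$ with $\eta\in\lev x_0$. Then $\bc$ can be chosen so that some extension of $x_0$ in $P_\bc$ forces $\dot A_\eta\subseteq^*\dot Y$.
\end{enumerate}
\end{prop}

\begin{proof}
We prove (2). For (1), use the thick name $\dot Y=\check\omega$ and omit the symbol $\tau$ throughout.

Fix $k_0$ larger than all elements of $s_{x_0}(\eta)$, and a symbol $\tau\notin\Sigma$ of level $\eta$. Let $\Sigma'':=\Sigma\cup\Sigma'\cup\{\tau\}$. Let $P''$ consist of the $z\subseteq\Sigma''$ such that $z\cap\Sigma\in P$, $z\cap\Sigma'\in P'$, and
\begin{equation}\label{tau}
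\text{if $\tau\in z$, then $\bullet_\eta\in z$ and }z\cap\Sigma'\Vdash_{P'}s_z(\eta)\setminus k_0\subseteq\dot Y.
\end{equation}
Put $\bc:=(\Sigma'',P'')$. Since $\Sigma\cap\Sigma'=\Sigma|\eta$, we have $P\subseteq P''$ and $\bc|\eta=\bb$. The condition $x_0\cup\{\tau\}$ forces $\dot A_\eta\setminus k_0\subseteq\dot Y$ by \eqref{tau}.

The stem of $z$ is the union of the stems of $z\cap\Sigma$ and $z\cap\Sigma'$. Hence the axioms for $\bc$ follow from those for $\ba$ and $\bb$, provided the operations in (A1)--(A3) preserve \eqref{tau}. They do: if the result contains $\tau$, then one of the given conditions contains $\tau$, has the same stem at $\eta$, and has a smaller or equal intersection with $\Sigma'$.

It remains to show that $P|\zeta\sle P''|\zeta$. For $\zeta\le\eta$ this is an assumption, so let $\zeta>\eta$. Let the names $\dot R_k$ witness thickness. For a generic $G\subseteq P|\zeta$, interpret them by $G_\eta:=G\cap(P|\eta)$, and let $Z_k$ be the set of $z\in P''|\zeta$ such that
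$$z\cap\Sigma\in G,\qquad z\cap\Sigma'\in R_k,\qquad\text{and}\qquad A_\eta\cap k\subseteq s_z(\eta)\ \text{ if }\tau\in z.$$

First, \emph{if $F\subseteq Z_k$ is finite and $x\in G$, then $F\cup\{x\}$ has a common extension in $P''|\zeta$.} We may assume that $F\neq\emptyset$ and that $x\supseteq z\cap\Sigma$ for all $z\in F$. Take $m$ larger than every $n$ with $n^+_\eta\in x$. By thickness some $p'\in P'/G_\eta$ contains all $z\cap\Sigma'$ for $z\in F$ and forces $[k,m)\subseteq\dot Y$. As $x|\eta\in G_\eta$, we may extend $p'$ to contain $x|\eta$. Then $(x\cup p')\cap\Sigma'=p'$, and $(x\cup p')\cap\Sigma=x\cup(p'\cap\Sigma)\in P$ by (A2). So $x\cup p'\in P''|\zeta$. If some $z\in F$ contains $\tau$, then $s_x(\eta)\subseteq A_\eta$ gives
$$s_x(\eta)\subseteq s_z(\eta)\cup[k,m).$$
Hence $x\cup p'\cup\{\tau\}$ satisfies \eqref{tau}. In either case we have a common extension.

Second, \emph{for each $z\in P''|\zeta$ there are $k$ and $x(z)\in P|\zeta$ such that $x(z)\supseteq z\cap\Sigma$ and $x(z)\Vdash z\in\dot Z_k$.} A reduct of $z\cap\Sigma'$ in $P|\eta$ is compatible with $(z\cap\Sigma)|\eta$. So there are $k$ and $y\in P|\eta$ such that $y\supseteq(z\cap\Sigma)|\eta$ and $y\Vdash z\cap\Sigma'\in\dot R_k$. By (A2), $(z\cap\Sigma)\cup y$ is a condition. If $\tau\in z$, use (A1) to add $n^-_\eta$ for all $n<k$ outside $s_z(\eta)$. The resulting condition is $x(z)$.

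The two assertions show that $x(z)$ is a reduct of $z$. Thus $P|\zeta\lessdot P''|\zeta$, and by \eqref{test} each $Z_k$ is a centered subset of $(P''|\zeta)/G$. If $x$ forces $z$ into this quotient, take a common extension $z'\in P''|\zeta$ of $x$ and $z$. Then $x(z')$ extends $x$ and forces $z'$ into some $\dot Z_k$. Therefore $\bigcup_kZ_k$ is dense in the quotient, which is consequently $\sigma$-centered.
\end{proof}

\subsection{Limits of isomorphic copies}

Our last construction gives an upper bound for a sequence of approximations which has more conditions than their union.

\begin{prop}\label{copies}
Let $\ba_i=(\Sigma_i,P_i)$, $i<\omega_2$, be a chain, and let $p_i\in P_{i+1}$. There are $i_0<i_1<\cdots$ and an approximation $\bc$ extending every $\ba_{i_n+1}$ such that $\bigcup_np_{i_n}\in P_\bc$.
\end{prop}

\begin{proof}
We first choose the indices. For each $i$ take a countable family $M_i$ of countable subsets of $\Sigma_{i+1}$ which contains $p_i$, is closed under finite unions and the maps $e\mapsto e|\xi$, and has the following property. If $e\in M_i$ and $e\subseteq p\in P_{i+1}$, then there is $r\in M_i\cap P_{i+1}$ such that $e\subseteq r$ and $s_r$ agrees with $s_p$. Such a family is obtained by closing off in $\omega$ steps. Indeed, a countable $e$ has only countably many restrictions $e|\xi$. For the last property it is enough to add, for each $e$ and each $h$ from (A4), one condition $r\supseteq e$ with $s_r\subseteq h$ if there is any.

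Put $X_i:=\bigcup M_i$. If $i$ has cofinality $\omega_1$, then $X_i\cap\Sigma_i\subseteq\Sigma_j$ for some $j<i$. By Fodor's lemma and CH, $X_i\cap\Sigma_i$ is one and the same set $R$ for $\aleph_2$ many $i$. Equip $X_i$ with the preorder by level, the elements of $R$ as constants, the subset $p_i$, and the families $M_i$ and $M_i\cap P_{i+1}$. By CH, $\aleph_2$ of these structures are isomorphic to a single countable structure $\{\sigma_l:l<\omega\}$. Fix isomorphisms $\varphi_i$ from it onto them. Color a pair $i<j$ by the least $l$ for which $\varphi_i(\sigma_l)$ has larger level than $\varphi_j(\sigma_l)$, or by $\infty$ if there is none. The Erd\H os--Rado theorem $(2^{\aleph_0})^+\to(\aleph_1)^2_{\aleph_0}$ gives a homogeneous sequence $i_0<i_1<\cdots$. Its color is $\infty$, as levels are ordinals.

Write $\Sigma^n:=\Sigma_{i_n}$, $P^n:=P_{i_n}$, $M:=M_{i_0}$, and $\pi_n:=\varphi_{i_n}\varphi_{i_0}^{-1}$. We have arranged that:
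\begin{enumerate}
\item[(a)] $\pi_n(e)\subseteq\Sigma^{n+1}$ and $\pi_n(e)\cap\Sigma^n=e\cap\Sigma^0$ for $e\in M$;
\item[(b)] $\pi_n(r)\in P^{n+1}$ for $r\in M\cap P^1$, and $\pi_n(p_{i_0})=p_{i_n}$;
\item[(c)] $\pi_n$ preserves the order of levels, and the level of $\pi_n(\sigma)$ is nondecreasing in $n$;
\item[(d)] if $N\ge1$, $e\in M$, and $e\subseteq x\in P^N$, then there is $r\in M\cap P^1$ such that $e\subseteq r$ and $s_r$ agrees with $s_x$.
\end{enumerate}
For (d), apply the defining property of $M$ to $x\cap\Sigma_{i_0+1}$ and use \eqref{stem}.

Now let $\Sigma:=\bigcup_n\Sigma^n$. A pair $(N,e)$ with $N\ge1$ and $e\in M$ is a \emph{tail} of $p\subseteq\Sigma$ if
$$e\subseteq p\qquad\text{and}\qquad p\setminus\Sigma^N=\bigcup_{n\ge N}\big(\pi_n(e)\setminus\Sigma^n\big).$$
By (a), $(N',e)$ is then a tail of $p$ for all $N'\ge N$. Let $P$ consist of the $p\subseteq\Sigma$ which have a tail and satisfy $p\cap\Sigma^n\in P^n$ for all $n$. Put $\bc:=(\Sigma,P)$. Taking $e=\emptyset$ shows that $P^n\subseteq P$.

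We check that $\bc$ is an approximation. Having a tail is preserved by adding one symbol, and by finite unions since $M$ is closed under them. It is also preserved by $p\mapsto p|\xi$. To see this, let $(N,e)$ be a tail of $p$, and let $e_n$ be the set of $\sigma\in e$ for which $\pi_n(\sigma)$ has level less than $\xi$. By (c) these sets have the form $e|\xi_n$ and decrease with $n$. So they are eventually equal to some $e'\in M$, and $e'\subseteq e_0=e|\xi$. Then $(N',e')$ is a tail of $p|\xi$ for large $N'$. Axioms (A1)--(A3) now follow by intersecting with each $\Sigma^n$ and using the same axioms for $P^n$. If $p$ has tail $(N,e)$, then $s_p$ equals $s_{p\cap\Sigma^N}$ on $\lev\Sigma^N$ and is determined by $(N,e)$ elsewhere. As there are countably many tails, (A4) holds too.

The main point is the following claim. \emph{If $p\in P$ has tail $(N,e)$ and $p\cap\Sigma^N\subseteq x\in P^N$, then $x$ and $p$ have a common extension in $P$.} Since $e\subseteq x$, we may take $r$ as in (d). Put
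$$z_N:=x\cup r,\qquad z_{n+1}:=z_n\cup\pi_n(r)\quad(n\ge N).$$
We show by induction that $z_n\in P^n$ and $s_r\subseteq s_{z_n}$. For $n=N$ this is (A3). By (a), (b), and \eqref{stem}, the part of the stem of $\pi_n(r)$ on $\lev\Sigma^n$ is $s_{r\cap\Sigma^0}$, which is a restriction of $s_r$. Since $\lev z_n\subseteq\lev\Sigma^n$, the stems of $z_n$ and $\pi_n(r)$ agree, and (A3) completes the step. By (a), the set $z:=\bigcup_nz_n$ satisfies $z\cap\Sigma^n=z_n$ for $n\ge N$ and has tail $(N,r)$. Thus $z\in P$, and $z\supseteq x\cup p$, proving the claim. The same construction with $N=1$ and $x=r=p_{i_0}$ shows that $\bigcup_np_{i_n}\in P$.

Finally we prove that $P^n|\xi\sle P|\xi$. Let $p\in P|\xi$ have tail $(N,e)$ with $N\ge n$. By the claim and (A2), $p\cap\Sigma^N$ is a reduct of $p$ in $P^N|\xi$. A reduct of $p\cap\Sigma^N$ in $P^n|\xi$ is then a reduct of $p$, so $P^n|\xi\lessdot P|\xi$.

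Let $G\subseteq P^n|\xi$ be generic, and for each $N\ge n$ cover $(P^N|\xi)/G$ by countably many centered sets $C$. The countably many sets
$$Z(N,e,C):=\{p\in P|\xi:\text{$p$ has tail $(N,e)$ and }p\cap\Sigma^N\in C\}$$
cover $(P|\xi)/G$. Given a nonempty finite $F\subseteq Z(N,e,C)$ and $y\in G$, choose $x\in P^N|\xi$ containing $y$ and all $p\cap\Sigma^N$ for $p\in F$. By the claim, $x$ and one member of $F$ have a common extension in $P|\xi$. It extends all members of $F$, because they coincide outside $\Sigma^N$. By \eqref{test}, $Z(N,e,C)$ is centered in the quotient. Hence $\bc$ extends all $\ba_{i_n}$, and therefore all $\ba_{i_n+1}$.
\end{proof}

\section{Gross spaces in the generic extension}\label{model}

\subsection{The model}

Let the ground model $V$ satisfy GCH. Let $\bS$ be the set of approximations, ordered by extension, and put $\bS_\eta:=\{\ba\in\bS:\ba=\ba|\eta\}$. Then $\bS=\bigcup_{\eta<\omega_3}\bS_\eta$, and $|\bS_\eta|\le\aleph_2$ for $\eta<\omega_3$.

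\begin{prop}\label{preserve}
The poset $\bS$ adds no new $\omega_1$-sequences of elements of $V$, and it has the $\aleph_3$-chain condition. In particular it preserves cardinals.
\end{prop}

\begin{proof}
By Lemma \ref{chain}, any $\aleph_1$ dense open sets can be met along a chain of length $\omega_1+1$ with a prescribed first term. This gives the first assertion.

Let $\ba_\xi\in\bS$ for $\xi<\omega_3$. If $\xi$ has cofinality $\omega_2$, then $\ba_\xi|\xi\in\bS_\zeta$ for some $\zeta<\xi$. By Fodor's lemma and $|\bS_\zeta|\le\aleph_2$, the restriction $\ba_\xi|\xi$ is the same for unboundedly many $\xi$. Choose two of them, $\xi<\eta$, with $\ba_\xi\in\bS_\eta$. Then $\ba_\xi$ extends $\ba_\eta|\eta$, so $\ba_\xi$ and $\ba_\eta$ are compatible by Proposition \ref{amalgam} (1).
\end{proof}

Let $K\subseteq\bS$ be generic, put $Q:=\bigcup_{\ba\in K}P_\ba$, and let $G\subseteq Q$ be generic over $V[K]$. Our model is $V[K][G]$.

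We have $P_\ba\lessdot Q$ for $\ba\in K$. Any $\aleph_1$ members of $K$ form a set in $V$ and have a common extension in $K$, since intersections of $\aleph_1$ dense open sets are dense. Hence any $\aleph_1$ elements of $Q$ lie in a single $P_\ba$, and $Q$ is ccc. It also follows that every nice $Q$-name for a subset of $\omega_1\times\omega$ belongs to $V$ and is a $P_\ba$-name for some $\ba\in K$. The statements we make about such names, such as $\dot A\subseteq^*\dot B$, are absolute. So it does not matter whether a condition of $P_\ba$ forces them in $P_\ba$, in the poset of an extension of $\ba$, or in $Q$. The pairs $(\ba,x)$ with $x\in P_\ba$ are dense in $\bS*\dot Q$.

\subsection{The case of dimension $\aleph_1$}

\begin{prop}\label{one}
The model $V[K][G]$ satisfies {\rm(P1)} and $2^{\aleph_0}=\aleph_3$.
\end{prop}

\begin{proof}
Given a family $(B_\gamma)$ as in (P1), choose a nice $Q$-name for it such that every condition forces the finite intersections to be infinite. It is a $P_\ba$-name for some $\ba\in K$. Lemma \ref{level} applies to every extension of $\ba$ and every sufficiently large $\eta$, so (P1) follows from the genericity of $K$.

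In $V[K]$ we have $|Q|\le\aleph_3=\aleph_3^{\aleph_0}$, whence $2^{\aleph_0}\le\aleph_3$ in $V[K][G]$. By Lemma \ref{level} and genericity, there are $\aleph_3$ levels $\eta$ for which $Q$ forces $\dot A_\eta$ to be infinite. Let $\eta<\zeta$ be two of them. Any condition extends to some $p$ with $\zeta\in\lev p$. Extend $p|\zeta$, using only levels below $\zeta$, to contain $n^+_\eta$ for some $n\notin s_p(\zeta)$. By (A2) and (A1) we may then add $p$ and $n^-_\zeta$. Thus $A_\eta\ne A_\zeta$.
\end{proof}

\subsection{The case of dimension $\aleph_2$}

\begin{prop}\label{two}
The model $V[K][G]$ satisfies {\rm(P2)}.
\end{prop}

\begin{proof}
Work in $V$. Let $\ba_0\in\bS$, and let $\dot f_\alpha$, $\alpha<\omega_2$, be $\bS*\dot Q$-names for functions $\omega_1\to\omega$. Let $D_\alpha$ be the dense open set of those $\bb\in\bS$ which force $\dot f_\alpha$ to equal a particular $P_\bb$-name for such a function. We denote that name by $\dot f_\alpha$ as well. Choose a maximal antichain inside each $D_\alpha$. By Proposition \ref{preserve}, there is $\eta<\omega_3$ such that $\bS_\eta$ contains $\ba_0$ and all these antichains. Then $D_\alpha\cap\bS_\eta$ is dense in $\bS_\eta$. Indeed, if $\bc$ extends both $\ba\in\bS_\eta$ and a member of the antichain, then so does $\bc|\eta$.

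Let $\ba\in\bS_\eta$, and let $\dot w$ be a nice $P_\ba$-name for an injection $\omega+1\to\omega_1$. Put
$$\dot Y_\alpha(\dot w):=\{n<\omega:\dot f_\alpha(\dot w(n))=\dot f_\alpha(\dot w(\omega))\}.$$
Say that $(\ba,\dot w)$ \emph{captures} $\alpha$ if $\ba$ has an extension $\bb\in D_\alpha\cap\bS_\eta$ such that the $P_\bb$-name $\dot Y_\alpha(\dot w)$ is thick over $P_\ba$.

We claim that there are an extension $\ba_1\in\bS_\eta$ of $\ba_0$ and a $P_{\ba_1}$-name $\dot w$ as above such that, for every $\gamma<\omega_2$, the set
\begin{equation}\label{capture}
\{\ba\in\bS_\eta:(\ba,\dot w)\text{ captures some }\alpha\ge\gamma\}
\end{equation}
is dense among the extensions of $\ba_1$ in $\bS_\eta$.

Suppose not. Then for each extension $\ba\in\bS_\eta$ of $\ba_0$ and each $P_\ba$-name $\dot w$, there are $\gamma<\omega_2$ and an extension of $\ba$ in $\bS_\eta$ which has no extension in \eqref{capture}. By CH, each $P_\ba$ has only $\aleph_1$ nice names $\dot w$. So by Lemma \ref{chain} and bookkeeping there is a chain of length $\omega_1$ in $\bS_\eta$, starting from $\ba_0$, in which every name $\dot w$ of every term is treated in this way at a later successor step. Let $\ba$ be its union, and let $\alpha<\omega_2$ exceed the $\aleph_1$ ordinals $\gamma$ used. Extend $\ba$ to $\bb\in D_\alpha\cap\bS_\eta$. Since $P_\ba\sle P_\bb$, Lemma \ref{thick} gives a nice $P_\ba$-name $\dot w$ such that $(\ba,\dot w)$ captures $\alpha$. But $\dot w$ involves only countably many conditions, so it belongs to a term of the chain and has been treated. This contradiction proves the claim.

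By Lemma \ref{level} there is $\ba_2$ with $\ba_2|\eta=\ba_1$ whose poset forces $\dot A_\eta$ to be infinite. We show that $(\ba_2,\emptyset)$ forces $\dot A_\eta\subseteq^*\dot Y_\alpha(\dot w)$ for unboundedly many $\alpha<\omega_2$. Let $\gamma<\omega_2$, let $\ba$ extend $\ba_2$, and let $x\in P_\ba$. Extending $x$, we may assume that $\eta\in\lev x$. By the claim, $\ba|\eta$ has an extension $\ba'\in\bS_\eta$ such that $(\ba',\dot w)$ captures some $\alpha\ge\gamma$. Let $\bb$ witness this. By Proposition \ref{amalgam} (1) we may extend $\ba$ so that $\ba|\eta=\ba'$. Proposition \ref{amalgam} (2), applied to $\ba$ and $\bb$, now gives an extension of $(\ba,x)$ forcing $\dot A_\eta\subseteq^*\dot Y_\alpha(\dot w)$.

For each such $\alpha$ the function $f_\alpha$ is almost constant on the infinite set $w(A_\eta)$. As $\ba_0$ was arbitrary, (P2) follows.
\end{proof}

\subsection{The case of dimension $\aleph_3$}

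\begin{prop}\label{three}
The model $V[K][G]$ satisfies {\rm(P3)}.
\end{prop}

\begin{proof}
We first show that in $V[K]$ every sequence $(p_i)_{i<\omega_2}$ in $Q$ has an infinite subsequence with a common extension. Let $\ba_0\in\bS$ force that $(\dot p_i)$ is such a sequence. In $V$, use Lemma \ref{chain} to build a chain $(\ba_i)_{i<\omega_2}$ in which $\ba_{i+1}$ forces $\dot p_i=p_i$ for some $p_i\in P_{\ba_{i+1}}$. The approximation $\bc$ of Proposition \ref{copies} extends $\ba_0$ and forces that $\bigcup_n\dot p_{i_n}\in\dot Q$, as required.

Now let $\dot f$ be a $Q$-name for a function $\omega_2\to\omega$, and let $p\in Q$. For each $i<\omega_2$ choose $p_i\supseteq p$ deciding $\dot f(i)$. The value is the same for $\aleph_2$ many $i$. Among these there is a countably infinite set $I$ such that the $p_i$, $i\in I$, have a common extension. That extension forces $\dot f$ to be constant on $I$, and $I\in V$ by Proposition \ref{preserve}. So the $\aleph_2$ countably infinite subsets of $\omega_2$ lying in $V$ witness (P3).
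\end{proof}

\subsection{The case of arbitrary dimension}

Theorem \ref{reduction} and Propositions \ref{one}, \ref{two}, and \ref{three} combine to give our main result.

\begin{thm}\label{main}
Every model of {\rm ZFC + GCH} has a cardinal-preserving generic extension in which $2^{\aleph_0}=\aleph_3$ and the following holds. Each infinite-dimensional bilinear space $E$ over a finite or countable field has an infinite-dimensional subspace $U$ with $\dim U^\perp=\dim E$. In particular, this extension contains no Gross space over any finite or countable field.
\end{thm}

Together with the construction under CH in \cite{BG}, this has the following consequence.

\begin{cor}
If {\rm ZFC} is consistent, then it does not decide whether there is a Gross space over a countable field, nor whether there is one over $\mathbb Q$.
\end{cor}

We end with an example showing that the subspace $U$ in Theorem \ref{main} cannot be required to be nondegenerate, in any model. As in the realization of complement data in \cite[\S 5]{DPS}, we prescribe a space of sequences and pair it with a countable basis. The sequences are chosen by a scale argument like that of \cite[\S 2]{SS}. Recall that $\mathfrak b$ is the least size of a subset of $\omega^\omega$ unbounded under eventual domination.

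\begin{prop}
Let $\F$ be countably infinite. There is a nondegenerate symmetric bilinear space $E$ over $\F$ of dimension $\mathfrak b$ such that $\dim U^\perp<\mathfrak b$ for every infinite-dimensional nondegenerate subspace $U$.
\end{prop}

\begin{proof}
Write $\F$ as an increasing union of finite sets $F_m$ containing $0$. Fix an unbounded family $(g_\alpha)_{\alpha<\mathfrak b}$ of increasing functions which increases under eventual domination. Such a family is unbounded on every infinite subset of $\omega$. Let $W$ have basis $(e_n)_{n<\omega}$, and identify $W^*$ with $\F^\omega$.

We choose $y_\alpha\in W^*$ recursively. Let $X_\alpha$ be spanned by the finitely supported sequences and the $y_\beta$ with $\beta<\alpha$. Since $|X_\alpha|<\mathfrak b$, there is $g\ge g_\alpha$ such that each $z\in X_\alpha$ has $z(0),\dots,z(n)\in F_{g(n)}$ for almost all $n$. Choose $y_\alpha(n)$ different from the finitely many scalars
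$$a_n+\sum_{i<n}c_i\,(y_\alpha(i)-a_i),\qquad a_0,\dots,a_n,c_0,\dots,c_{n-1}\in F_{g(n)}.$$
Taking all $c_i=0$ shows that $y_\alpha\notin X_\alpha$. Put $X:=\bigcup_\alpha X_\alpha$ and $E:=W\oplus X$, with the nondegenerate form $\langle w+x,w'+x'\rangle:=x(w')+x'(w)$.

Let $U$ be infinite dimensional and nondegenerate. The totally isotropic subspace $U\cap X$ has infinite codimension in $U$, so the projection $W'$ of $U$ to $W$ is infinite dimensional. Hence $W'$ contains a vector $e_n-\sum_{i<n}c_{n,i}e_i$ for each $n$ in an infinite set $D$. For all sufficiently large $\alpha$ there are infinitely many $n\in D$ with all $c_{n,i}\in F_{g_\alpha(n)}$. For such $\alpha$, no $y_\alpha-z$ with $z\in X_\alpha$ vanishes on $W'$. Thus $U^\perp\cap X\subseteq X_\alpha$ for some $\alpha<\mathfrak b$. As $E/X$ has countable dimension, $\dim U^\perp<\mathfrak b$.
\end{proof}

\end{document}
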